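\documentclass[a4paper,11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=30mm]{geometry}
\usepackage[hidelinks]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\wt}{\widetilde}
\newcommand{\Real}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{An elementary proof of uniqueness for the planar inverse Schr\"odinger problem with $L^p$ potentials, $p>1$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
C\^arstea and Wang, and independently Feizmohammadi, proved that a complex potential $V\in L^p(\Omega)$, $p>1$, on a bounded planar domain is determined by the Dirichlet-to-Neumann map of $-\Delta+V$. We give a short elementary proof. We keep Bukhgeim's quadratic phase, but build one of the two solutions on the harmonic function $\Real\int_0^z e^{\tau\zeta^2}\dd\zeta$. Alessandrini's identity then yields the Cauchy transform of the potential difference, and the remainders need only tend to zero, at any rate. The Riemann--Lebesgue lemma is enough to show that they do.
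\end{abstract}

\section{Introduction}

\subsection{Setting and main result}

Let $\Omega\subset\R^2\equiv\C$ be a bounded Lipschitz domain and let $V\in L^p(\Omega)$ be complex-valued, with $1<p<\infty$. The space $H^1(\Omega)$ embeds compactly in every $L^\kappa(\Omega)$ with $\kappa<\infty$. Therefore
\[
 B_V(u,w)=\int_\Omega(\nabla u\cdot\nabla w+Vuw)\dd^2z
\]
is a bounded symmetric bilinear form on $H^1(\Omega)$. We call $u\in H^1(\Omega)$ a weak solution of $(-\Delta+V)u=0$ if $B_V(u,\cdot)$ vanishes on $H^1_0(\Omega)$.

When zero is not a Dirichlet eigenvalue, the Fredholm alternative gives exactly one weak solution $u_f$ with a prescribed trace $f\in H^{1/2}(\partial\Omega)$. The Dirichlet-to-Neumann map $\Lambda_V:H^{1/2}(\partial\Omega)\to H^{-1/2}(\partial\Omega)$ is then given by
\[
 \langle\Lambda_Vf,w|_{\partial\Omega}\rangle=B_V(u_f,w),
 \qquad w\in H^1(\Omega).
\]
The purpose of this paper is to give a simple proof of the following result.

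\begin{thm}[C\^arstea--Wang \cite{CW}, Feizmohammadi \cite{F}]\label{thm-main}
Let $V,\wt V\in L^p(\Omega)$ be complex-valued, where $1<p<\infty$. Suppose that neither $-\Delta+V$ nor $-\Delta+\wt V$ has zero as a Dirichlet eigenvalue in $\Omega$. Then $\Lambda_V=\Lambda_{\wt V}$ implies $V=\wt V$ almost everywhere.
\end{thm}

\subsection{Background and related work}

The problem goes back to Calder\'on \cite{C}. Sylvester and Uhlmann \cite{SU} solved it for smooth coefficients in dimensions $n\ge3$, by means of complex geometrical optics (CGO) solutions. In the plane, $L^p$ potentials with $p>1$ were first handled under extra hypotheses: conductivity type in Nachman \cite{N}, spectral positivity in Isakov and Nachman \cite{IN}, and genericity in Lakshtanov and Vainberg \cite{LV}.

Bukhgeim \cite{B} removed such hypotheses for regular potentials by introducing CGO solutions with a quadratic phase. His method was carried to $p>2$ by Imanuvilov and Yamamoto \cite{IY} and by Bl\r{a}sten, Imanuvilov and Yamamoto \cite{BIY}. Bl\r{a}sten, Tzou and Wang \cite{BTW} reached $p>4/3$.

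We know of two proofs for the full range $p>1$, both from September 2026. C\^arstea and Wang \cite{CW} work on smooth domains. They average Bukhgeim's identity over the center of the phase and expand it in a Born series. They then show that each Born term vanishes in the limit, using bounds for iterated kernels and a duality argument. Feizmohammadi \cite{F} works on Lipschitz domains with linear phases. He uses Nachman's $\bar\partial$-equation at large frequencies to bound a primitive of $V-\wt V$, and concludes with a Carleman estimate for Hilbert-space-valued functions.

Several ingredients below are taken from earlier work. The quadratic phase, and the inversion of the conjugated Laplacian by two Cauchy transforms, are Bukhgeim's. The integral kernel of this inverse was used by Novikov and Santacesaria \cite{NS}. Solving for the remainder by an estimate between dual Lebesgue spaces is a standard way to treat unbounded potentials; see \cite{DKS}. The function $\int_0^ze^{\zeta^2}\dd\zeta$ and its asymptotics are classical, in connection with Dawson's integral \cite[Chapter~7]{NIST}.

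The closest precedent for our main step is the treatment of first-order terms in \cite{BTW}, which follows \cite{IY,BIY}. There the CGO solution contains a free constant. The term it multiplies contributes a Cauchy transform of $V-\wt V$, and the constant is tuned so that this contribution cancels an error. We take an explicit version of that term as the \emph{leading} part of a solution; see Remark~\ref{rem-precedent}. A primitive of $V-\wt V$ is also the object controlled in \cite{F}, by different means.

\subsection{Strategy of the proof}

Put $Q=V-\wt V$ and place the center of the phase at the origin. Bukhgeim's method inserts solutions close to $e^{\tau z^2}$ and $e^{-\tau\bar z^2}$ into the identity $\int Qu\wt u=0$. The amplitudes have size $1$, but the value $Q(0)$ appears only at order $\tau^{-1}$. All errors must therefore be $o(\tau^{-1})$, which is hard to achieve for $p$ near $1$. We choose solutions for which this loss does not occur.

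\paragraph{A different leading term.}
Off the imaginary axis, the harmonic function
\[
 h_\tau(z)=2\tau\Real\int_0^ze^{\tau\zeta^2}\dd\zeta
\]
behaves like $e^{\tau z^2}/(2z)+e^{\tau\bar z^2}/(2\bar z)$ as $\tau\to+\infty$. We pair it with $e^{-\tau z^2}$. The product is bounded by $3/|z|$ and converges weakly to $1/(2z)$. Thus the information, now $\int Q/z$, appears at order $1$.

\paragraph{Remainders without rates.}
For almost every choice of the center, the singularity $1/|z|$ is harmless against the potentials. It is then enough that the conjugated Laplacian have a right inverse whose norm tends to zero. This follows from dominated convergence. We conclude that the Cauchy transform of $Q$ vanishes, and hence that $Q=0$.

\medskip
The proof uses no stationary phase, Born-term analysis, interpolation, singular integral estimates or unique continuation. It does not rely on any result of the papers discussed above.

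\subsection{Organization}

Section~\ref{sec-tools} fixes notation and constructs the right inverse. Section~\ref{sec-cgo} constructs the solutions and studies $h_\tau$. Section~\ref{sec-proof} proves Theorem~\ref{thm-main}.

\section{Notation and elementary tools}\label{sec-tools}

\subsection{Standing notation}

Write $z=x+iy$, $\partial=\frac12(\partial_x-i\partial_y)$ and $\bar\partial=\frac12(\partial_x+i\partial_y)$, so that $\Delta=4\bar\partial\partial$. Fix an open disc $D\supset\overline\Omega$, with arbitrary center, and extend the potentials by zero. The norm of $L^\kappa(D)$ is denoted by $\|\cdot\|_\kappa$. We use the conjugate exponents
\[
 s=\frac{2p}{p+1},\qquad s'=\frac{2p}{p-1},
\]
which satisfy
\begin{equation}\label{exponents}
 1<s<\min\{2,p\},\qquad
 \frac1p+\frac1{s'}=\frac1s,\qquad
 \frac1p+\frac2{s'}=1.
\end{equation}

For $f\in L^1(D)$, the Cauchy transforms
\[
 \bar\partial^{-1}f(z)=\frac1\pi\int_D\frac{f(w)}{z-w}\dd^2w,
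 \qquad
 \partial^{-1}f(z)=\frac1\pi\int_D\frac{f(w)}{\bar z-\bar w}\dd^2w
\]
belong to $L^1(D)$. They satisfy $\bar\partial\bar\partial^{-1}f=\partial\partial^{-1}f=f$ as distributions in $D$.

Let $k(z)=|z|^{-1}$ for $|z|<\operatorname{diam}D$ and $k(z)=0$ otherwise. Then $k\in L^\kappa(\C)$ for $1\le\kappa<2$. Young's inequality, with $2/\kappa=1+1/s'$ and with $1/\kappa=3/2-1/s$ respectively, gives
\begin{equation}\label{young}
 k*k\in L^{s'}(\C),
 \qquad
 k*f\in L^2(\C)\quad\text{for }f\in L^s(\C).
\end{equation}
Finally, for $\tau\in\R$ set
\[
 e_\tau(z)=e^{\tau(z^2-\bar z^2)}=e^{4i\tau xy}.
\]

\subsection{A right inverse with small norm}

\begin{lem}\label{lem-RL}
If $f\in L^1(\C)$, then $\int_\C e_\tau f\dd^2z\to0$ as $|\tau|\to\infty$.
\end{lem}

\begin{proof}
For almost every $y\ne0$, the integral $\int_\R e^{4i\tau xy}f(x+iy)\dd x$ tends to zero by the Riemann--Lebesgue lemma. It is bounded by $\int_\R|f(x+iy)|\dd x$, so dominated convergence in $y$ applies.
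\end{proof}

\begin{lem}\label{lem-green}
For $\tau\in\R$ and $f\in L^s(D)$, let
\[
 G_\tau f=\tfrac14\,e_{-\tau}\,\partial^{-1}\bigl(e_\tau\,\bar\partial^{-1}f\bigr).
\]
Then
\begin{equation}\label{right-inverse}
 \Delta\bigl(e^{\tau z^2}G_\tau f\bigr)=e^{\tau z^2}f
 \qquad\text{as distributions in }D.
\end{equation}
Moreover, $G_\tau:L^s(D)\to L^{s'}(D)$ is bounded, and its norm $\|G_\tau\|$ tends to zero as $|\tau|\to\infty$.
\end{lem}

\begin{proof}
We have $e^{\tau z^2}G_\tau f=\frac14e^{\tau\bar z^2}\partial^{-1}(e_\tau\bar\partial^{-1}f)$. Applying $\partial$ gives $\frac14e^{\tau z^2}\bar\partial^{-1}f$, and applying $4\bar\partial$ to this gives \eqref{right-inverse}.

For $z,w\in D$, consider
\[
 g_\tau(z,w)=\int_D\frac{e_\tau(\zeta)}{(\bar z-\bar\zeta)(\zeta-w)}\dd^2\zeta.
\]
The integral of the absolute value of the integrand is at most $(k*k)(z-w)$. By \eqref{young}, this majorant belongs to $L^{s'}(D\times D)$. Wherever it is finite, Lemma~\ref{lem-RL} shows that $g_\tau(z,w)\to0$. Hence $g_\tau\to0$ in $L^{s'}(D\times D)$ by dominated convergence.

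The same majorant justifies Fubini's theorem in
\[
 G_\tau f(z)=\frac{e_{-\tau}(z)}{4\pi^2}\int_Dg_\tau(z,w)f(w)\dd^2w
 \qquad\text{for a.e. }z\in D.
\]
H\"older's inequality now gives $\|G_\tau\|\le\|g_\tau\|_{L^{s'}(D\times D)}$.
\end{proof}

\section{The CGO solutions}\label{sec-cgo}

\subsection{Correcting a harmonic function}

\begin{prop}\label{prop-cgo}
Let $V\in L^p(D)$, and let $\tau\in\R$ satisfy $\|G_\tau\|\,\|V\|_p\le\frac12$. Suppose that $a\in C^\infty(\C)$ and that $e^{\tau z^2}a$ is harmonic. Then $(-\Delta+V)u=0$ has a weak solution $u\in H^1(\Omega)$ of the form
\begin{equation}\label{cgo}
 u=e^{\tau z^2}(a+r),
 \qquad
 \|r\|_{s'}\le2\|G_\tau\|\,\|Va\|_s.
\end{equation}
\end{prop}

\begin{proof}
By \eqref{exponents}, $Va\in L^s(D)$ and $\|Vr\|_s\le\|V\|_p\|r\|_{s'}$. Thus $r\mapsto G_\tau(Va+Vr)$ is a contraction of $L^{s'}(D)$ with constant at most $\frac12$. Its fixed point $r$ obeys the bound in \eqref{cgo}. By \eqref{right-inverse}, the function $u=e^{\tau z^2}(a+r)\in L^{s'}(D)$ satisfies
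\[
 \Delta u=Vu\in L^s(D).
\]

By Weyl's lemma, $u$ is the sum of a harmonic function in $D$ and the logarithmic potential of $Vu$. The gradient of that potential is bounded in $D$ by $k*|Vu|$, which lies in $L^2$ by \eqref{young}. Since $\overline\Omega\subset D$, we get $u\in H^1(\Omega)$. The form $B_V(u,\cdot)$ vanishes on $C_0^\infty(\Omega)$, and hence on $H^1_0(\Omega)$ by density.
\end{proof}

\subsection{The leading term}

For $\tau>0$ define
\[
 h_\tau(z)=2\tau\Real\int_0^ze^{\tau\zeta^2}\dd\zeta,
 \qquad
 a_\tau(z)=e^{-\tau z^2}h_\tau(z).
\]
As the real part of an entire function, $h_\tau$ is harmonic. So $a_\tau$ is an admissible amplitude in Proposition~\ref{prop-cgo}.

\begin{lem}\label{lem-amplitude}
For all $\tau>0$ and $z\ne0$,
\begin{equation}\label{a-bound}
 |a_\tau(z)|\le\frac3{|z|}.
\end{equation}
If $f/z\in L^1(\C)$, then
\begin{equation}\label{a-limit}
 \lim_{\tau\to+\infty}\int_\C fa_\tau\dd^2z=\frac12\int_\C\frac{f(z)}z\dd^2z.
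\end{equation}
\end{lem}

\begin{proof}
Integrate from $0$ to $iy$ along the imaginary axis, and then horizontally to $z$. The first segment contributes a purely imaginary number. Hence $h_\tau=2\Real(e^{\tau z^2}b_\tau)$, that is,
\begin{equation}\label{a-split}
 a_\tau=b_\tau+e_{-\tau}\overline{b_\tau},
 \qquad
 b_\tau(z)=\tau\int_0^xe^{\tau((\xi+iy)^2-z^2)}\dd\xi.
\end{equation}
We claim that
\begin{equation}\label{b-facts}
 |b_\tau(z)|\le\frac{\sqrt2}{|z|},
 \qquad\text{and}\qquad
 b_\tau(z)\longrightarrow\frac1{2z}\quad\text{if }x\ne0.
\end{equation}

Since $b_\tau(-z)=-b_\tau(z)$, and $b_\tau(z)=0$ when $x=0$, we may assume $x>0$. The substitution $\xi=x-t/\tau$ gives
\[
 b_\tau(z)=\int_0^{\tau x}e^{-2iyt}\mu(t)\dd t,
 \qquad
 \mu(t)=e^{-2xt+t^2/\tau}.
\]
On $[0,\tau x]$ we have $0<\mu(t)\le e^{-xt}$. Therefore $|b_\tau(z)|\le1/x$, and dominated convergence gives
\[
 b_\tau(z)\longrightarrow\int_0^\infty e^{-2zt}\dd t=\frac1{2z}.
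\]
Also, $\mu$ is decreasing on $[0,\tau x]$ and $\mu(0)=1$. For $y\ne0$, one integration by parts yields
\[
 |b_\tau(z)|\le\frac1{2|y|}\Bigl(\mu(0)+\mu(\tau x)+\int_0^{\tau x}|\mu'(t)|\dd t\Bigr)=\frac1{|y|}.
\]
Since $\max\{|x|,|y|\}\ge|z|/\sqrt2$, this proves \eqref{b-facts}.

The bound \eqref{a-bound} follows from \eqref{a-split} and \eqref{b-facts}. By dominated convergence, $fb_\tau\to f/(2z)$ and $f\overline{b_\tau}\to f/(2\bar z)$ in $L^1(\C)$. Thus
\[
 \int_\C fa_\tau\dd^2z
 =\int_\C\frac f{2z}\dd^2z+\int_\C e_{-\tau}\frac f{2\bar z}\dd^2z+o(1).
\]
The last integral tends to zero by Lemma~\ref{lem-RL}.
\end{proof}

\begin{rem}\label{rem-precedent}
Since $\partial(e^{-\tau\bar z^2}h_\tau)=\tau e_\tau$, the function $e^{-\tau\bar z^2}h_\tau$ differs from $\tau\partial^{-1}e_\tau$ by an antiholomorphic function in $D$. Up to a cutoff and the conventions for the phase, $\partial^{-1}e_\tau$ is the term that carries the normalizing constant in the solutions of \cite{IY,BIY,BTW,CW}.
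\end{rem}

\section{Completion of the proof}\label{sec-proof}

\subsection{The weak Alessandrini identity}

We include the usual proof of Alessandrini's identity \cite{A}.

\begin{lem}\label{lem-alessandrini}
Under the hypotheses of Theorem~\ref{thm-main}, assume that $\Lambda_V=\Lambda_{\wt V}$. If $u,\wt u\in H^1(\Omega)$ are weak solutions for $V$ and $\wt V$ respectively, then
\[
 \int_\Omega(V-\wt V)u\wt u\dd^2z=0.
\]
\end{lem}

\begin{proof}
Let $v$ be the weak solution for $\wt V$ with the same trace as $u$. Equality of the boundary maps gives $B_V(u,\wt u)=B_{\wt V}(v,\wt u)$. Since $u-v\in H^1_0(\Omega)$ and $\wt u$ is a weak solution, $B_{\wt V}(v,\wt u)=B_{\wt V}(u,\wt u)$. Hence $B_V(u,\wt u)-B_{\wt V}(u,\wt u)=0$, which is the assertion.
\end{proof}

\subsection{Vanishing of the Cauchy transform}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Put $Q=V-\wt V$. By \eqref{exponents}, the functions $(|V|+|\wt V|)^s$ and $k^s$ are integrable on $\C$. Their convolution is therefore finite almost everywhere, so
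\begin{equation}\label{good-center}
 \int_D\frac{(|V(z)|+|\wt V(z)|)^s}{|z-z_0|^s}\dd^2z<\infty
\end{equation}
for almost every $z_0\in D$. Fix such a point and translate coordinates so that $z_0=0$. Then $V/z$ and $Q/z$ belong to $L^s(D)$.

By Lemma~\ref{lem-green}, Proposition~\ref{prop-cgo} applies whenever $|\tau|$ is large. For large $\tau>0$, use it with $(V,\tau,a_\tau)$ and with $(\wt V,-\tau,1)$. We obtain weak solutions
\[
 u_\tau=e^{\tau z^2}(a_\tau+r_\tau),
 \qquad
 \wt u_\tau=e^{-\tau z^2}(1+\wt r_\tau)
\]
for $V$ and $\wt V$ respectively. By \eqref{cgo}, \eqref{a-bound} and Lemma~\ref{lem-green},
\[
 \|r_\tau\|_{s'}\le6\|G_\tau\|\,\|V/z\|_s\longrightarrow0,
 \qquad
 \|\wt r_\tau\|_{s'}\le2\|G_{-\tau}\|\,\|\wt V\|_s\longrightarrow0.
\]

Lemma~\ref{lem-alessandrini} gives $\int Q(a_\tau+r_\tau)(1+\wt r_\tau)\dd^2z=0$. Expanding the product and using H\"older's inequality with \eqref{exponents} and \eqref{a-bound}, we find
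\[
 \Bigl|\int Qa_\tau\dd^2z\Bigr|
 \le3\|Q/z\|_s\|\wt r_\tau\|_{s'}
 +\|Q\|_s\|r_\tau\|_{s'}
 +\|Q\|_p\|r_\tau\|_{s'}\|\wt r_\tau\|_{s'}
 \longrightarrow0.
\]
Since $Q/z\in L^1(\C)$, it follows from \eqref{a-limit} that $\int Q(z)/z\dd^2z=0$. In the original coordinates, we have shown that
\[
 \bar\partial^{-1}Q(z_0)=-\frac1\pi\int_D\frac{Q(z)}{z-z_0}\dd^2z=0
\]
for every $z_0\in D$ satisfying \eqref{good-center}, and hence for almost every $z_0\in D$. Therefore $Q=\bar\partial\bar\partial^{-1}Q=0$ in $D$.
\end{proof}

\begin{rem}
The eigenvalue hypothesis serves only to define the boundary maps. If it is dropped and the two equations are assumed to have the same set of Cauchy data, then the solution $v$ in Lemma~\ref{lem-alessandrini} exists by assumption. The rest of the proof is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{A}
G.~Alessandrini,
Stable determination of conductivity by boundary measurements,
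\emph{Appl. Anal.} 27 (1988), 153--172.

\bibitem{BIY}
E.~Bl\r{a}sten, O.~Yu.~Imanuvilov and M.~Yamamoto,
Stability and uniqueness for a two-dimensional inverse boundary value problem for less regular potentials,
\emph{Inverse Probl. Imaging} 9 (2015), 709--723.

\bibitem{BTW}
E.~Bl\r{a}sten, L.~Tzou and J.-N.~Wang,
Uniqueness for the inverse boundary value problem with singular potentials in 2D,
\emph{Math. Z.} 295 (2020), 1521--1535.

\bibitem{B}
A.~L.~Bukhgeim,
Recovering a potential from Cauchy data in the two-dimensional case,
\emph{J. Inverse Ill-Posed Probl.} 16 (2008), 19--33.

\bibitem{C}
A.~P.~Calder\'on,
On an inverse boundary value problem,
in \emph{Seminar on Numerical Analysis and its Applications to Continuum Physics},
Soc. Brasil. Mat., Rio de Janeiro, 1980, 65--73.

\bibitem{CW}
C.~I.~C\^arstea and J.-N.~Wang,
Uniqueness for the inverse Schr\"odinger problem in the plane with $L^p$ potentials, $p>1$,
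arXiv:2609.28046 (2026).

\bibitem{DKS}
D.~Dos Santos Ferreira, C.~E.~Kenig and M.~Salo,
Determining an unbounded potential from Cauchy data in admissible geometries,
\emph{Comm. Partial Differential Equations} 38 (2013), 50--68.

\bibitem{F}
A.~Feizmohammadi,
The planar Calder\'on problem for $L^p$ potentials,
arXiv:2609.28047 (2026).

\bibitem{IY}
O.~Yu.~Imanuvilov and M.~Yamamoto,
Inverse boundary value problem for Schr\"odinger equation in two dimensions,
arXiv:1208.3775 (2012).

\bibitem{IN}
V.~Isakov and A.~I.~Nachman,
Global uniqueness for a two-dimensional semilinear elliptic inverse problem,
\emph{Trans. Amer. Math. Soc.} 347 (1995), 3375--3390.

\bibitem{LV}
E.~Lakshtanov and B.~Vainberg,
Recovery of $L^p$-potential in the plane,
\emph{J. Inverse Ill-Posed Probl.} 25 (2017), 633--651.

\bibitem{N}
A.~I.~Nachman,
Global uniqueness for a two-dimensional inverse boundary value problem,
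\emph{Ann. of Math.} 143 (1996), 71--96.

\bibitem{NS}
R.~G.~Novikov and M.~Santacesaria,
A global stability estimate for the Gel'fand--Calder\'on inverse problem in two dimensions,
\emph{J. Inverse Ill-Posed Probl.} 18 (2010), 765--785.

\bibitem{NIST}
F.~W.~J.~Olver, D.~W.~Lozier, R.~F.~Boisvert and C.~W.~Clark (eds.),
\emph{NIST Handbook of Mathematical Functions},
Cambridge University Press, 2010.

\bibitem{SU}
J.~Sylvester and G.~Uhlmann,
A global uniqueness theorem for an inverse boundary value problem,
\emph{Ann. of Math.} 125 (1987), 153--169.

\end{thebibliography}

\end{document}
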